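\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sU}{\mathcal U}
\newcommand{\Ga}{\Gamma}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\wD}{\widetilde D}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mthm}[equation]{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
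\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On prime Fano $4$-folds of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Prime Fano $4$-folds}
A \emph{prime Fano $4$-fold} is a smooth complex projective $4$-fold $X$
with $-K_X$ ample and $\Pic X\simeq\Z$. Its \emph{index} is the largest
integer dividing $K_X$ in $\Pic X$, and its \emph{degree} is $(-K_X)^4$.

In dimension $3$, the classification in index $1$ starts from the
Fano--Iskovskikh bound $(-K_X)^3\le22$; see \cite{IP}. This bound lies
below the degree $24$ of the cubic $3$-fold, so a large degree forces
$K_X$ to be divisible. In dimension $4$, the case of index $1$ is
unclassified, and the corresponding degree problem has been open.

\subsection{Background facts}
The classification in index $\ge2$ is due to Kobayashi--Ochiai, Fujita and
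Mukai. It contains the following statement.

\begin{thm}[\cite{Fu,Mu,Me,IP}]\label{th:list}
A prime Fano $4$-fold of index $\ge2$ and degree $>243$ is one of:
\begin{enumerate}
\item $\PP^4$, of degree $625$;
\item a quadric in $\PP^5$, of degree $512$;
\item a linear section of $\operatorname{Gr}(2,5)$, of degree $405$;
\item an intersection of two quadrics in $\PP^6$, of degree $324$;
\item a Mukai $4$-fold of genus $10$, of degree $288$;
\item a Mukai $4$-fold of genus $9$, of degree $256$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Hw03}]
A prime Fano $4$-fold has degree $\le625$, with equality only for $\PP^4$.
\end{thm}

Bie and Yu \cite{BY} give sharp bounds of this kind for singular
Gorenstein $4$-folds. All these bounds are attained in high index. In
index $1$, Frassineti \cite{Fr} counts $35$ known families, and constructs
one of degree $116$. We know of no earlier bound that separates index $1$
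from the degrees in (iii)--(vi).

\subsection{Main results}

\begin{mthm}\label{th:main}
Let $X$ be a smooth Fano $4$-fold with $\Pic X=\Z\cdot K_X$. Then
$(-K_X)^4\le243$.
\end{mthm}

We make no assumption on the base locus of $|{-}K_X|$ or on the existence
of lines. The number $243$ is the degree of a cubic $4$-fold, and the
theorem completes the classification above that degree.

\begin{cor}\label{cor:main}
The prime Fano $4$-folds of degree $>243$ are exactly the six families of
Theorem~\ref{th:list}. In particular, they are all rational.
\end{cor}

Rationality is classical in cases (i)--(iv). For (v) and (vi), see
\cite[Prop.~6.1]{PZ}.

\begin{rem}
The threshold $243$ for rationality is optimal, since the very general
cubic $4$-fold is irrational by \cite{KKPY}. We do not claim that
Theorem~\ref{th:main} itself is sharp. The maximal degree in index $1$
lies between $116$ and $243$, and we do not determine it.
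\end{rem}

\subsection{Strategy of proof}
We blow up a general point or a general minimal rational curve, and
consider the anticanonical divisors whose multiplicity there exceeds the
discrepancy by $1$. This system contracts a divisor $D\in|{-}kK_X|$.
Since $k$ is a positive integer, we get a degree estimate
(Section~\ref{s:method}). Section~\ref{s:aux} collects auxiliary facts on
points and curves in $\PP^3$.

We then divide into cases according to the least degree $d$ of a free
rational curve. Section~\ref{s:pf1} treats $d\ne3$. Section~\ref{s:pf2}
treats $d=3$, where the last step is to construct a free curve of degree
$4$ inside the singular locus of $D$.

\subsection{Discussion}
Two established methods are combined here. The first bounds the
multiplicities of divisors by means of rational curves, as in Nadel
\cite{Na} and Hwang \cite{Hw03}. The second imposes a noncanonical
singularity on a large linear system and studies the resulting
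contraction. It goes back to the projections of Fano, Iskovskikh and
Takeuchi \cite{IP} and to Alexeev \cite{Al}. Prokhorov and Reid \cite{PR}
use it together with the fact that a member of a primitive class cannot
decompose, and we use that fact in the same way. We do not run a
$4$-dimensional minimal model program, because deformation theory
provides the contracted divisor directly.

\section{The method}\label{s:method}

In Sections~\ref{s:method}--\ref{s:pf2}, $X$ is as in
Theorem~\ref{th:main}, $L=-K_X$ and $V=L^4$. The degree of a curve on $X$
means its $L$-degree. We write $\PP(W)$ for the space of lines in $W$, and
$a_+=\max(a,0)$.

\subsection{Consequences of index $1$}
The variety $X$ is simply connected and rationally connected, so
$H^0(S^j\Omega_X)=0$ for $j>0$. A general deformation of a free rational
curve avoids any given subset of codimension $2$, and meets any given
reduced divisor transversally. See \cite{Ko} for these facts. Part (ii)
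below is Reid's observation \cite{Re}.

\begin{lem}\label{l:prim}
\begin{enumerate}
\item The sections of $L$ that vanish on a given divisor, or on a given
germ of analytic hypersurface, form a space of dimension $\le1$.
\item If $0\ne\sG\subsetneq T_X$ is saturated, then $c_1(T_X/\sG)=qL$ with
$q\ge1$. Thus $\sG$ has degree $\le0$ on a general free curve.
\item $h^0(L)\ge1+\frac{19}{96}V$. In particular, $V\ge244$ implies
$h^0(L)\ge50$.
\end{enumerate}
\end{lem}

\begin{proof}
Every member of $|L|$ is a prime divisor, which gives (i). The sheaf
$T_X/\sG$ is ample on a general very free curve, which gives (ii). Hence
$T_X$ is stable, and Bogomolov's inequality gives $c_2L^2\ge\frac38V$.
Finally $h^0(L)=1+\frac16V+\frac1{12}c_2L^2$ by Riemann--Roch and
vanishing.
\end{proof}

\subsection{Minimal rational curves}\label{ss:min}
A free curve $f\colon\PP^1\to\Ga\subset X$ is \emph{standard} if
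$f^*T_X=\Oh(2)\oplus\Oh(1)^p\oplus\Oh^{3-p}$. It is then immersed. We
write $T^+_\Ga\subset f^*T_X$ and $N^+_\Ga\subset N_\Ga$ for the sums of
the positive summands.

Let $d$ be the least degree of a free rational curve, so that
$2\le d\le5$. Fix an irreducible component $\sK$ of the space of free
curves of degree $d$. It has dimension $d+1$. Let $\sU\to\sK$ be the
universal $\PP^1$-bundle. The evaluation $\ev\colon\sU\to X$ is smooth,
and we put $\sK_x=\ev^{-1}(x)$. For general $x$, the following hold.
\begin{enumerate}
\item Every rational curve of degree $\le5$ through $x$ is free. The space
$\sK_x$ is smooth and projective of dimension $d-2$, and the general
member of each component is standard \cite[II.3, IV.2]{Ko}.
\item Only finitely many members of $\sK_x$ are singular at $x$, and all
members are immersed at $x$. The tangent map
$\tau\colon\sK_x\to\PP(T_xX)$ is a finite morphism
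\cite[Th.~3.3, 3.4]{Ke}.
\item The map $\tau$ is birational onto its image $\sC_x$ \cite{HM}. It is
an immersion at a standard curve $\Ga$, with tangent space
$\PP(T^+_\Ga(x))$ \cite[Prop.~1.4]{Hw01}.
\end{enumerate}
Since $\sU$ is irreducible, monodromy permutes the components of $\sC_x$
transitively.

\begin{lem}\label{l:mult}
Let $f\colon\PP^1\to\Ga$ be a free curve, and let $\sigma\ne0$ be a
section of $mL$ with order $r$ at the general point of $\Ga$. Then
\[
\sum\nolimits_{p\in\PP^1}(\mult_{f(p)}\sigma-r)\le mL\cdot\Ga .
\]
In particular, if $\sigma$ has multiplicity $j$ at a general point $x$,
then its leading form at $x$ has multiplicity $\ge j-dm$ along $\sC_x$.
\end{lem}

\begin{proof}
The derivatives of order $r$ define a nonzero section of
$f^*(S^r\Omega_X\otimes L^m)$. It vanishes to order
$\ge\mult_{f(p)}\sigma-r$ at $p$. Every summand of this bundle has degree
$\le mL\cdot\Ga$.
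\end{proof}

\subsection{The contracted divisor}\label{ss:link}
We use two kinds of centre $Z\subset X$:
\begin{itemize}
\item a general point, in which case we put $s=4$;
\item a standard curve of degree $3$, in which case we put $s=3$.
\end{itemize}
Let $Y$ be the blowup of $X\setminus\Sing Z$ along $Z$. Let $E$ be the
exceptional divisor, and put
\[
A=L-sE,\qquad\text{so that}\quad -K_Y=A+E.
\]
A tilde denotes the birational transform on $Y$. Set
\[
W_{m,j}=H^0(mL-jE)/H^0(mL-(j+1)E).
\]
A continuous function $g$ is a \emph{majorant} on a compact interval if
$\dim W_{m,j}\le\frac16m^3g(j/m)+O(m^2)$, uniformly for $j/m$ in that
interval.

\begin{prop}\label{p:link}
Suppose that $Y$ contains a complete immersed rational curve
$\wG\not\subset E$ with
\[
L\cdot\wG=s,\qquad E\cdot\wG=1,\qquad N_{\wG}=\Oh^2\oplus\Oh(-1).
\]
Its deformations sweep out a prime divisor $\wD\sim kL-\mu E$, with
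$k\ge1$ and $\mu\le sk+1$. Let $D\subset X$ be its image, and let $g$ be a
majorant on $[0,s]$.
\begin{enumerate}
\item If $\mu\le sk$, then $V\le4\int_0^sg$.
\item If $\mu=sk+1$, then $V\le4\int_0^sg+g(s)/k$. In this case a general
deformation of $\wG$ lies in the smooth locus of $\wD$, and every
irreducible curve of degree $\le s$ that meets $Z$ lies in $D$.
\end{enumerate}
\end{prop}

\begin{proof}
The deformations form a smooth $2$-dimensional family. Its total space
maps to $Y$ by an immersion along $\wG$, whose normal line bundle has
degree $-1$ on $\wG$. Thus it sweeps out a divisor $\wD$.

Take $\wG$ general. The differential of the equation of $\wD$ is a nonzero
map from this normal bundle to $\Oh(\wD)|_{\wG}$. Hence
$sk-\mu=\wD\cdot\wG\ge-1$. If equality holds, the differential vanishes
nowhere on $\wG$. The last assertion of (ii) follows from $\mu>sk$.

A section of $mL-jE$ with $j>sm$ has negative degree on $\wG$, so it
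vanishes on $\wD$. In case (i) the degree stays negative after subtracting
$\wD$, so the section is zero. In case (ii), dividing $i$ times by the
equation of $\wD$ gives
\[
W_{m,sm+i}\hookrightarrow W_{m-ki,\,s(m-ki)}\qquad(i\ge1).
\]
These spaces have total dimension $\le g(s)m^4/(24k)+O(m^3)$. Now compare
with $h^0(mL)=Vm^4/24+O(m^3)$.
\end{proof}

When $Z$ is a general point, a standard curve of degree $4$ passing once
through $Z$ satisfies the hypothesis.

\section{On points and curves in $\PP^3$}\label{s:aux}

\subsection{Counting forms}
A space of forms of degree $tm$ on $\PP^3$ has \emph{size} $\le g(t)$ if
its dimension is $\le\frac16m^3g(t)+O(m^2)$.

\begin{lem}\label{l:points}
Let $t\le4$ and $N\ge2$. The forms of multiplicity $\ge(t-2)m$ at $N$
distinct points have size at most
\[
g_N(t)=t^3-N(t-2)_+^3+(N-1)\bigl(t-\tfrac{2N}{N-1}\bigr)_+^3 .
\]
The bound $g_2$ also holds for the forms in the $(t-2)m$-th power of the
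ideal of any scheme of length $2$. We have
\[
\begin{array}{c|ccc}
N&2&3&4\\ \hline
4\int_0^4g_N&224&210&192+256/27\\
g_N(4)&48&42&32+64/9
\end{array}
\]
\end{lem}

\begin{proof}
Put $r=(t-2)_+$. A one-parameter subgroup degenerates the points to
distinct collinear points, so by semicontinuity we may assume that they
are collinear. Sort monomials by their degree $cm$ in the two equations of
the line. This gives the size
\[
6\int_0^tc\,\bigl(t-c-N(r-c)_+\bigr)_+\,dc=g_N(t).
\]
A nonreduced scheme of length $2$ has ideal $(u^2,v,w)$ in affine
coordinates. Its $rm$-th power omits $2\binom{rm+2}3$ monomials, all of
degree $<2rm\le tm$.
\end{proof}

\begin{lem}\label{l:curves}
Let $\sC\subset\PP^3$ be a reduced curve of degree $\de$ whose general
plane section has no three collinear points. The forms of multiplicity
$\ge(t-3)m$ along $\sC$ have size at most $g(t)$, where:
\begin{enumerate}
\item if $\de\ge5$, we can take $4\int_0^4g+g(4)=230$;
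\item if $\de\ge6$, there are no nonzero such forms for $t>6$, and we can
take $4\int_0^6g=243$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=(t-3)_+$, and filter by powers of the equation of a general plane.
This gives $g(t)=3\int_0^tv(u)\,du$, where $v(u)$ is any upper bound for
the volume of the system of plane curves of degree $u$ with multiplicity
$r$ at five, respectively six, points of the section. This system is empty
for $u<2r$. Its volume is found by subtracting the conics on which it is
negative.

For five points, the volume is $5(u-2r)^2$ on $[2r,\frac52r]$ and
$u^2-5r^2$ beyond. For $t\le4$ this gives
$g=t^3-15tr^2+\frac{45}2r^3$. Hence $4\int_0^4g=\frac{407}2$ and
$g(4)=\frac{53}2$.

For six points on a conic, the volume is $3(u-2r)^2$ on $[2r,3r]$ and
$u^2-6r^2$ beyond. For six points not on a conic, it is $(5u-12r)_+^2$ for
$u\le\frac52r$ and $u^2-6r^2$ beyond, which is no larger. So we can take
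$g=t^3-18tr^2+30r^3$ for $t\le\frac92$, and $g=3(6-t)^3$ on
$[\frac92,6]$. Then $4\int_0^6g=\frac{3645}{16}+\frac{243}{16}=243$.
\end{proof}

\subsection{Quintics without trisecants}
The treatment of tangent lines in the next proof follows Kaji \cite{Ka}
and Bolognesi--Pirola \cite{BP}.

\begin{lem}\label{l:quintic}
Let $\sC\subset\PP^3$ be an irreducible nonplanar quintic with
normalization $K$. Suppose that the projection from a general point $c$ of
$\sC$ is injective on $K\setminus\{c\}$. Then $\sC$ has exactly one triple
point, and this point is unibranch.
\end{lem}

\begin{proof}
All points are unibranch by injectivity. For degree reasons, there is no
point of multiplicity $\ge4$, and there is at most one triple point.
Suppose that there is none, so that all singularities are planar.

We have $p_a(\sC)\le2$ by Castelnuovo's bound, whereas the projection is a
plane quartic. Thus the projection is not an isomorphism. It is a local
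embedding at $c$ and at the singular points. Hence either the tangent line
at $c$ meets $\sC$ again, or $c$ lies on another tangent line. In both
cases the general tangent line meets $\sC$ again.

The tangent lines have no common point, so the further intersection point
moves. It is unique, by injectivity of the projection from it. We obtain a
nonconstant morphism $\psi\colon K\to K$, not the identity, such that
$\psi(c)$ lies on the tangent line at $c$.

We claim that $\psi$ has a fixed point. If $p_a(\sC)=2$, then $\sC$ lies
on a quadric. This quadric would contain all the tangent lines, which is
impossible. So either $K=\PP^1$, where the claim is clear, or $\sC$ is a
smooth elliptic curve. In the second case, if $\psi$ has no fixed point,
then $c$ and $\psi(c)$ give disjoint sections of the ruled surface of
tangents. These split the first jet sequence of $\Oh_\sC(1)$. But a line
bundle of degree $5$ has no holomorphic connection. This proves the claim.

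At a fixed point, parametrize $\sC$ as
$(x,y,z)=(t^a,t^b+\cdots,t^e+\cdots)$, with $a<b<e\le5$ and $a\le2$. Write
$\psi(t)=\la t+\cdots$. If $\la=1$, then $h=x(\psi(t))-x(t)$ is nonzero
and is $o(x)$. Thus $y(x+h)-y(x)-hy'(x)$ is asymptotic to
$\frac12h^2y''(x)\ne0$, a contradiction. So $\la\ne1$, and comparing
leading terms gives
\[
\frac{\la^a-1}a=\frac{\la^b-1}b=\frac{\la^e-1}e .
\]
If one exponent is twice another, then all three terms vanish, and $\la=1$
because $\gcd(a,b,e)=1$. Three cases remain.
\begin{itemize}
\item If $(a,b)=(1,3)$, then $\la=-2$, which fails for $e=4,5$.
\item If $(a,b,e)=(2,3,5)$, then $\la=-\frac12$, which fails for $e=5$.
\item If $(a,b,e)=(1,4,5)$, then $\la^2+2\la+3=0$ and
$\la^3+2\la^2+3\la+4=0$, which are incompatible.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Main Theorem \ref{th:main}}\label{s:pf1}

We assume from now on that $V\ge244$, so that $h^0(L)\ge50$. By
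\cite{CMS}, a Fano $n$-fold all of whose rational curves through a general
point have degree $\ge n+1$ is $\PP^n$. Hence $d\le4$.

\subsection{Case $d=4$}
This case is related to Miyaoka's characterization of quadrics; see
\cite{Mi} and the discussion in \cite{DH}. We argue directly.

Let $x$ be general, and apply Proposition~\ref{p:link} to the curves of a
component of $\sK_x$. Let $\pi\colon U\to K$ be the $\PP^1$-bundle over a
union $K$ of components of $\sK_x$ that all sweep out $D$. Let
$e\colon U\to D$ be the evaluation, of degree $\ep$, and let $K_0\subset U$
be the section contracted to $x$. Put $H=\tau^*\Oh(1)$ and $\de=H^2$. The
normal bundle of $K_0$ is $-H$, so $e^*L\equiv4(K_0+\pi^*H)$. Therefore
\begin{equation}\label{eq:cone}
\ep kV=64\de .
\end{equation}

Suppose first that no member of $\sK_x$ is singular at $x$. Then $e$ lifts
to $Y$, and $e^*E=K_0$. Thus $\ep\mu=K_0^3=\de$, and $\mu/k=V/64>3$. Take
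$t$ with $3<t\le\min(4,\mu/k)$. The class
\[
e^*(L-tE)\equiv(1-t/4)\,e^*L+t\,\pi^*H
\]
is nef, and $L-tE$ is a nonnegative combination of $L$ and $\wD$. So
$L-tE$ is nef, and $-K_Y=L-3E$ is ample. By \cite{BCW}, a manifold of
dimension $\ge3$ and Picard number $1$ whose blowup at a point is Fano is
a projective space or a quadric. This is a contradiction.

Hence some member has at least two branches at $x$. By
Lemma~\ref{l:mult}, a section of $mL-jE$ has order $\ge j-2m$ along it. On
$Y$, two such branches form a local complete intersection curve, which
meets $E$ in a scheme of length $2$. The symbolic and ordinary powers of
its ideal agree. So $g_2$ is a majorant, by Lemma~\ref{l:points}.
Proposition~\ref{p:link} now gives $V\le240$, unless $\mu=4k+1$ and
$k\le2$.

In that case all members of $\sK_x$ lie in $D$, and we take $K=\sK_x$. The
tangent cone of $D$ contains $\sC_x$, so $\de\le\mu$. If $\ep\ge2$, then
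\eqref{eq:cone} gives $V\le160$. If $\ep=1$, compute $\mu$ as the degree
of the Segre class of $e^{-1}(x)$ in $U$. The section $K_0$ contributes
$\de$. The singular member occurs in $\sK_x$ once for each branch, so
$e^{-1}(x)$ also has at least two isolated points. Thus
$\de\le\mu-2=4k-1$, and \eqref{eq:cone} gives $V\le256-64/k\le224$. This
excludes $d=4$.

\subsection{Case $d=2$}
Here all members of $\sK$ are immersed with trivial normal bundle, and
$\ev$ is \'etale, of generic degree $N$ say. Let $\sG\subset T_X$ be the
saturated subsheaf spanned by the $N$ tangent directions.

Fix a general $C\in\sK$. Let $B$ be the smooth projective curve, possibly
disconnected, whose general points are the pairs $(z,C')$ with $z\in C$
and $C\ne C'\in\sK_z$. It has degree $N-1$ over $C$. Since $N_C=\Oh^3$,
the direction of $C'$ at $z$ defines a morphism
\[
\rho\colon B\to\PP^2=\PP(H^0(N_C)).
\]
For the next lemma, compare Hwang's results on webs \cite{Hw17}.

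\begin{lem}\label{l:web}
The map $\rho$ is nonconstant on some component of $B$, and $N\ge3$. If
$N=3$, then $B$ is irreducible of genus $\ge1$.
\end{lem}

\begin{proof}
Suppose that $\rho$ is locally constant, allowing $B=\emptyset$. Then
$\sG$ has degree $2$ on $C$, so $\sG=T_X$ by Lemma~\ref{l:prim}. Near a
general point $x$, let $v_1,\dots,v_N$ be vector fields tangent to the
curves, with $v_1,v_2,v_3$ independent. Constancy of $\rho$ means that
$[v_i,v_j]\in\langle v_i,v_j\rangle$. Thus $v_1,v_2,v_3$ are tangent to a
smooth hypersurface germ $G$ through $x$.

For each $i\le3$, the germ $G$ is an open piece of a $2$-parameter family
of curves of degree $2$ tangent to $v_i$. So the leading form at $x$ of the
restriction to $G$ of a section of $L$ has degree $\le2$ in each of the
coordinates dual to $v_1,v_2,v_3$. There are $27$ such monomials.
Lemma~\ref{l:prim}(i) gives $h^0(L)\le28$, a contradiction.

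Thus $N\ge2$. The normalization of $X$ in the function field of $\sU$ has
a nonempty branch divisor $\Delta$. The curve $C$ meets every component of
$\Delta$ transversally, and lifts to $\sU$. So the local monodromy around
each component fixes a sheet, and $N\ge3$.

If $N=3$, these monodromies are transpositions. The discriminant double
cover is then branched exactly along $\Delta$, so $\Delta\sim2jL$ with
$j\ge1$. Therefore $B\to\PP^1$ is a double cover with $4j$ branch points.
\end{proof}

\subsection{A local flip}\label{ss:flip}
We continue with $d=2$. The following flip is familiar from the study of
point blowups of Fano $4$-folds \cite{Ca}.

Take a general point $b=(z,C')$ on a component where $\rho$ is
nonconstant, and a general point $x\in C$. Glue the normalizations of $C$
and $C'$ at $z$. The resulting tree is immersed in $X$, so it has a
neighbourhood $X^\circ$ with a local biholomorphism to $X$. We may assume
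that $x$ has only one preimage.

Blow up $x$ in $X^\circ$. Then $C$ has normal bundle $\Oh(-1)^3$. Blow it
up, and contract the exceptional divisor $G=\PP^1\times\PP^2$ to
$\Pi=\PP^2$. Call the result $Y^+$. The transforms $L^+$ and $E^+$ pull
back to $L+2G$ and $E+G$. The transform $C_b^+$ of $C'$ meets $\Pi$ at
$\rho(b)$, and
\[
L^+\cdot C_b^+=4,\qquad E^+\cdot C_b^+=1.
\]

Before $G$ is contracted, $C'$ has normal bundle $\Oh\oplus\Oh(-1)^2$. At
its point on $G$, the summand $\Oh$ is tangent to the image of $B$ in
$\PP^1\times\PP^2$. Since $d\rho(b)\ne0$, this is not the contracted
direction. Hence $C_b^+$ has normal bundle $\Oh^2\oplus\Oh(-1)$, and moves
in a $2$-dimensional family.

The deformations that meet $\Pi$ come from curves of degree $2$ meeting
$C$, so they form only a $1$-dimensional family. A general deformation
therefore gives a curve on $Y$ as in Proposition~\ref{p:link}, with centre
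$x$.

By Lemmas~\ref{l:mult} and \ref{l:points}, we get $V<241$ if $N\ge4$. If
$N=3$, we get $V\le231$ unless $k=1$ and $\mu=5$.

\subsection{The remaining case with $d=2$}
Let $N=3$, $k=1$ and $\mu=5$. Then $\rk\sG$ is $2$ or $3$, and
$c_1(T_X/\sG)=qL$ with $q\ge1$.

The curve $\rho(B)$ is not a line. Otherwise $\sG$ (in rank $3$) or
$\sG+[\sG,\sG]$ (in rank $2$) would be a distribution of rank $3$ and of
degree $2$ on $C$, contrary to Lemma~\ref{l:prim}.

Let $r$ be the multiplicity of $D$ along the three curves of $\sK_x$. It
is the same for all three, and $r\ge3$ by Lemma~\ref{l:mult}.

\smallskip
\noindent\textbf{Case $r\ge4$.}
The pairs of points joined by a quartic of our family form a symmetric
divisor in $X\times X$, whose fibre over $x$ is $D$. It therefore has
class $L\boxtimes L$, and multiplicity $5$ along the diagonal. Its leading
term is a nonzero section $P$ of $S^5\Omega_X\otimes L^2$. For general
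$x$, the quintic $P_x$ has multiplicity $\ge4$ at the three points of
$\sC_x$.

If $\rk\sG=3$, then $P_x$ is divisible by the square of the equation of
the plane $\PP(\sG_x)$. The quotient is a nonzero section of
$S^3\Omega_X\otimes L^{2-2q}$, which is impossible.

If $\rk\sG=2$, then $P_x$ has multiplicity $\ge4$ along the line
$\PP(\sG_x)$. The bundle $Q=(T_X/\sG)|_C$ is a quotient of $\Oh^3$. It has
no trivial summand, because $\rho(B)$ is not a line, so it is ample.
Contracting $P$ with $T_C$ gives a section of $S^4Q^*\otimes\Oh(2)$, which
must vanish. The same holds for the other two directions. Thus $P|_C$ is a
section of $S^5Q^*\otimes\Oh(4)$, so $P=0$, a contradiction.

\smallskip
\noindent\textbf{Case $r=3$.}
The leading term of $D$ along $C$ is a section of $S^3N_C^*\otimes\Oh(2)$
with a double zero at $x$. So it is a constant cubic form times the square
of the equation of $x$. This cubic is the restriction to $\Pi$ of the
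transform $D^+$ of $D$.

Since $D^+\cdot C_b^+=-1$, the cubic contains $\rho(B)$. As $\rho(B)$ is
not a line, it is a reduced component. Hence $D^+$ is smooth at the
general point of $\rho(B)$.

The map $\rho$ is not birational onto its image. If $\rk\sG=2$, it factors
through $C$. Suppose that $\rk\sG=3$ and $\rho$ is birational. Then
$\rho(B)$ is a smooth cubic by Lemma~\ref{l:web}, and $B\to\PP^1$ is the
projection from one of its points. The chords spanned by the fibres then
define a map $\PP^1\to(\PP^2)^*$ of degree $1$. But this map is given by
$N_C\to(T_X/\sG)|_C$, so it has degree $2q$.

We can therefore choose general points $b\ne b'$ with $\rho(b)=\rho(b')$.
Carry out \ref{ss:flip} with both curves attached to $C$. The deformations
of $C_b^+$ and of $C_{b'}^+$ sweep out two smooth hypersurface germs at
$\rho(b)$. Both lie in $D^+$, so they coincide. This germ has two distinct
foliations by curves of $A$-degree $0$. Hence the sections of $A$ either
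vanish on $\wD$, or map it to a variety of dimension $\le1$.

A section of $A$ vanishes on $\wD$ if it vanishes on the surface swept out
in $E=\PP^3$ by the points $\wG\cap E$. By the previous paragraph, it is
enough that it vanish on a general plane of $E$. Since $A|_E=\Oh(4)$,
Lemma~\ref{l:prim}(i) gives $h^0(A)\le15+1$. Also, the cubics in $W_{1,3}$
pass through three points. Thus
\[
h^0(L)\le1+4+10+17+16=48,
\]
a contradiction. This excludes $d=2$.

\section{Conclusion of the proof of Main Theorem \ref{th:main}}\label{s:pf2}

It remains to treat $d=3$. Now $\sC_x$ is a curve, of degree $\de$ say. It
is not a single line, since that would define a distribution of rank $2$
with degree $3$ on a general member of $\sK$.

We speak of the \emph{linear case} if the components of $\sC_x$ are lines.
The $\PP^1$-bundle over a component of $\sK_x$ is then $\mathbb F_1$.
Contracting its negative section gives a finite map $\PP^2\to X$, under
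which $L$ pulls back to $\Oh(3)$. We call this a \emph{plane}. Its lines
through a general point $y$ form a component of $\sK_y$.

\subsection{Curves meeting a given curve}
Fix a general $C\in\sK$. Let $B_C$ be the smooth surface of pairs
$(y,\Ga)$, where $y$ is a smooth point of $C$ and $C\ne\Ga\in\sK_y$. In
the linear case, we omit the component formed by the lines in the plane of
$C$. Then $B_C\ne\emptyset$. At a general point of each component, we have
$T_\Ga(y)\not\subset T_C^+(y)$ and $T_C(y)\not\subset T^+_\Ga(y)$.

\begin{lem}\label{l:once}
For general $(y,\Ga)$ in any component of $B_C$, we have
$C\cap\Ga=\{y\}$.
\end{lem}

\begin{proof}
Suppose that there is a second common point $z$. The deformations of $C$
that meet $\Ga$ near $y$ form a smooth surface, with tangent space
\[
W=\{\nu\in H^0(N_C)\mid\nu(y)\in T_\Ga(y)\}.
\]
By generality they also meet $\Ga$ near $z$. So $\nu(z)\in T_\Ga(z)$ for
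all $\nu\in W$, and some nonzero $\nu\in W$ vanishes at $z$. This $\nu$ is
a section of $N_C^+=\Oh(1)$. Since $T_\Ga(y)\not\subset T_C^+(y)$, it also
vanishes at $y$, which is absurd.
\end{proof}

Use \ref{ss:link} with $Z=C$. Since $T_C(y)\not\subset T_\Ga^+(y)$, we
have $N_{\wG}=\Oh^2\oplus\Oh(-1)$. Moreover
\[
W_{m,j}\subset H^0\bigl(\PP^1,S^j(\Oh(-1)\oplus\Oh^2)\otimes\Oh(3m)\bigr).
\]
So $9t^2-t^3$ is a majorant on $[0,3]$, and $4\int_0^3(9t^2-t^3)\,dt=243$.
Proposition~\ref{p:link} therefore forces
\begin{equation}
\mu=3k+1
\end{equation}
for every component of $B_C$. In particular, all components sweep out the
same divisor $D=D_C$. It is the only member of $|kL|$ with multiplicity
$\ge\mu$ along $C$. The spaces $W_{1,0}$, $W_{1,1}$, $W_{1,2}$ have
dimensions at most $4$, $11$, $20$. Hence
\begin{equation}\label{eq:15}
h^0(A)\ge15 .
\end{equation}

\begin{lem}\label{l:skew}
For general $(y,\Ga)$ in any component of $B_C$, we have
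$T_C^+(y)+T_\Ga^+(y)=T_yX$. In particular, the components of $\sC_y$ are
either nonplanar curves or pairwise skew lines.
\end{lem}

\begin{proof}
Suppose not, so that $T_C^+\subset T_\Ga^++T_C$ at $y$.

\textbf{Step 1.} Move $C$ keeping a general point $z\in C$ fixed. The
normal vector field $\nu$ is a section of $N_C^+$. Let $\sigma$ be the
equation of $D_C$, and $\sigma'\in H^0(kL)$ its derivative. Let $P$ be the
leading term of $\sigma$ along $C$. Then $\sigma'$ has order $\ge\mu-1$
along $C$, and its term of order $\mu-1$ is $-\partial_\nu P$.

The plane curve $P_y=0$ contains the projection from $\tau(C)$ of the
component of $\sC_y$ through $\tau(\Ga)$. By assumption, the tangent line
of this projection at $\tau(\Ga)$ passes through $[\nu(y)]$. So
$\partial_\nu P$ vanishes on $T_\Ga(y)$. Hence $\sigma'|_\Ga$ has order
$\ge\mu>3k$ at $y$, and is zero. Thus $\sigma'$ vanishes on $D$, and is
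proportional to $\sigma$.

It follows that $D_C$ is constant on the component of $\sK_z$ containing
$C$. So $D$ has multiplicity $\ge\mu$ along the surface $S$ swept out by
this component, and contains every curve of degree $3$ that meets $S$.

\textbf{Step 2.} At $y$, the surface $S$ has a smooth branch with tangent
space $T_C^+(y)$. The curves near $\Ga$ that meet this branch form a
$3$-dimensional family inside $D$. Hence a $1$-dimensional subfamily
passes through a general point $w\in\Ga$. This is a neighbourhood of $\Ga$
in $\sK_w$. As $D$ is smooth at $w$, the corresponding component of
$\sC_w$ lies in the plane $\PP(T_wD)$.

Suppose that this component is not a line. Then it spans $T_wD$, so the
$D_C$ are leaves of finitely many local hyperplane fields. They therefore
form a family of dimension $\le1$, and their singular loci cannot cover
$X$. This contradicts $C\subset\Sing D_C$.

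\textbf{Step 3.} In the linear case, consider the plane of $\Ga$. Its
lines through $w$ near $\Ga$ all meet our branch of $S$. So the preimage
of that branch contains a germ of an irreducible curve $R$ through $y$. A
general line through $y$ lies in the smooth locus of $D$ away from $y$, so
it meets $R$ only at $y$. Thus $R$ is a line through $y$.

Its image has degree $3$ and lies on our branch of $S$. So it is also a
line through $y$ in the plane of $C$. Then two components of the smooth
curve $\sK_y$ meet, a contradiction.
\end{proof}

\begin{lem}\label{l:notri}
For general $(y,\Ga)$ in any component of $B_C$, the curve $\Ga$ is
smooth. Moreover, $\wG$ is disjoint from the transform of every other
member $\Ga'\ne C$ of $\sK$ that meets $C$.
\end{lem}

\begin{proof}
Let $\varphi$ be the rational map defined by $|A|$ on $\wD$. By
\eqref{eq:15} and Lemma~\ref{l:prim}(i), it is given by at least $14$
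independent sections. It contracts the curves $\wG$. So these sections
remain independent on the surface $\Phi\subset E$ swept out by the points
$\wG\cap E$, and $\varphi(\Phi)$ is dense in the image of $\varphi$.

We claim that this image is a surface. Write $N_C=N_C^+\oplus\Oh^2$. The
sections of $A$ restrict on $E$ to sections of $S^3(N_C^*(1))$. Consider
two pencils of surfaces in $E$: the fibres over $C$, and the surfaces
$\PP(N_C^+\oplus\Oh)$ for constant lines $\Oh\subset\Oh^2$. On a member of
either pencil, the restricted sections span a space of dimension $\le10$.

By Lemma~\ref{l:skew}, the two pencils cut out different fibrations on
$\Phi$. If $\dim\varphi(\Phi)\le1$, then a general curve of one of these
fibrations dominates $\varphi(\Phi)$. This gives $14\le10$, and the claim
follows.

Since $A\cdot\wG=0$, a general $\wG$ avoids the base locus. It also lies
in the smooth locus of $\wD$. By generic smoothness, it is a smooth
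connected component of a fibre of $\varphi$. If the transform of $\Ga'$
met $\wG$, it would lie in $\wD$ and be contracted by $\varphi$. So it
would lie in the same fibre, which is impossible.
\end{proof}

In particular $C$ is smooth, and $Y$ is projective.

\begin{cor}\label{c:five}
Let $y$ be a general point of $C$.
\begin{enumerate}
\item Every other member of $\sK_y$ is smooth at $y$, is transversal to
$C$ there, and meets $C$ nowhere else.
\item The restriction of $\wD$ to the fibre $\PP^2$ over $y$ is reduced.
\item $\sC_y$ is an irreducible nonplanar quintic or a union of five skew
lines.
\item $X$ contains no free rational curve of degree $4$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The singular members of $\sK$ form a family of dimension $\le3$, so
their singular points are not general in $X$. Transversality follows from
the birationality of $\tau$. Suppose that the last assertion fails for the
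general pair $(C,y)$. Apply this to the pair $(\Ga,y)$, where
$(y,\Ga)\in B_C$ is general. We get a curve $\Ga'\in\sK_y$ that meets
$\Ga$ again. This contradicts Lemmas~\ref{l:once} and \ref{l:notri}.

(ii) A point of $\wD$ over $y$ lies on a limit of curves $\wG$, whose
image in $X$ is a member $\Ga_0$ of $\sK_y$. If $\Ga_0\ne C$, then
$E\cdot\wG_0=1$ by (i), so the limit is $\wG_0$. If $\Ga_0=C$, the limit
lies in $E$. It is then the section $\PP(N_C^+)$, which is the only curve
on which the nef class $A|_E$ vanishes.

So the plane curve $\wD\cap\PP^2$ is supported on the projection of
$\sC_y$ from $\tau(C)$. It is reduced for general $y$, because $\wD$ is
smooth and transversal to $E$ along a general $\wG$.

(iii) By the proof of (ii), $\de-1\ge\mu\ge4$. By Lemma~\ref{l:notri}, the
secant through $\tau(C)$ and a general $\tau(\Ga)$ meets $\sC_y$ nowhere
else. So a general plane section of $\sC_y$ has no three collinear points.
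If $\de\ge6$, then Lemmas~\ref{l:mult} and \ref{l:curves}(ii), applied at
a general point, give $V\le243$. Thus $\de=5$. The components of $\sC_y$
have equal degrees, and Lemma~\ref{l:skew} gives the assertion.

(iv) A general free quartic is standard. Otherwise it deforms keeping two
general points fixed. By bend and break, it then degenerates to a cycle in
which these points lie on different components or on a multiple component.
Such a cycle has degree $\ge2d=6$. Now Proposition~\ref{p:link}, with
centre a general point, and Lemma~\ref{l:curves}(i) give $V\le230$.
\end{proof}

\subsection{The singular locus of $D$}
We finish the proof by contradicting Corollary~\ref{c:five}(iv).

\begin{lem}\label{l:branch}
Let $b_i=(y_i,\Ga_i)\in B_C$ for $i=1,2$, with $\Ga_1\ne\Ga_2$. Suppose
that $\wG_1$ and $\wG_2$ pass through a point $p\in Y$, and that only
finitely many members of $B_C$ near $b_1$ or $b_2$ do so. Suppose also
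that either $p\notin E$, or $y_1=y_2$ is a general point of $C$.

Then there are a $2$-dimensional component $\Sigma$ of $\Sing D$ and curve
germs $b_i\in B_i\subset B_C$, whose members lie in $\Sigma$. Every point
of some nonempty analytic open subset of $\Sigma$ lies on a member of
$B_1$ and on a different curve that is a member of $B_2$.
\end{lem}

\begin{proof}
The map from the universal curve over $B_C$ to $Y$ is defined and
quasifinite at the two given points over $p$. Its images there are two
irreducible hypersurface germs in $\wD$. They are distinct by
Lemma~\ref{l:notri}. Since $Y$ is smooth, they meet in a surface germ,
which lies in $\Sing\wD$. Let $\Sigma_0$ be a component of it. By
Corollary~\ref{c:five}(ii), $\Sigma_0\not\subset E$.

Each of the two germs of the universal curve contains a surface mapping
onto $\Sigma_0$. This surface does not dominate $B_C$, because a general
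$\wG$ avoids $\Sing\wD$. So it is a union of fibres, over a curve germ
$B_i$. Let $\Sigma$ be the Zariski closure of the image of $\Sigma_0$ in
$X$.
\end{proof}

\begin{lem}\label{l:tri}
For general $(C,y)$, there are distinct $(y,\Ga_1),(y,\Ga_2)\in B_C$ whose
transforms meet $E$ at the same point. We may assume that $\Ga_1$ is a
general member of $\sK$.
\end{lem}

\begin{proof}
In the linear case, the other four lines of $\sC_y$ project to lines in
$\PP^2$, and these meet. In the irreducible case, suppose that there is no
such pair. By Lemma~\ref{l:quintic}, $\sC_y$ has a unique triple point,
which comes from a single curve $\Ga_y$. By \ref{ss:min}(iii) this curve
is not standard, so its splitting type is $\Oh(3)\oplus\Oh^3$.

The curves $\Ga_y$ form a $3$-dimensional family $\sK'$, and they are the
general fibres of the rational map $y\mapsto\Ga_y$. The derivative of the
evaluation gives a map $T\sK'\otimes\Oh\to\Oh^3$ to the trivial quotient.
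It is constant and generically invertible, hence invertible. So the
evaluation has rank $3$ on every divisor of the universal curve that
dominates $\sK'$. Thus a general $\Ga_y$ avoids the indeterminacy locus of
$X\dashrightarrow\sK'$. It is then disjoint from a divisor pulled back
from $\sK'$, contradicting $\Pic X\simeq\Z$. So the pair exists.

Suppose that, as $(C,y)$ varies, both $\Ga_i$ stay in a proper closed
subset of $\sK$. Only finitely many members of this subset pass through a
general $y$. They are leaves of distinct local foliations, so their
tangent directions are distinct. The line through $\tau(\Ga_1)$ and
$\tau(\Ga_2)$ is then one of finitely many lines, and it contains the
general point $\tau(C)$. So it is the component of $\sC_y$ through
$\tau(C)$. This is impossible, since the five lines are skew.
\end{proof}

\subsection{A surface with three rulings}
Apply Lemma~\ref{l:branch} to this pair. The finiteness hypothesis holds
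because $\tau$ is finite and the projection from $\tau(C)$ contracts no
component in question. The germs $B_i$ dominate $C$, since a general
member of $B_C$ through $y$ is not contained in $\Sing D$. Thus $\Sigma$
contains $C$, and hence contains general points of $X$. Let $S$ be the
minimal resolution of the normalization of $\Sigma$.

\smallskip
\textbf{Step 1: two rulings.}
Let $(y_i,G_i)\in B_i$ be the members through a general point $w$ of the
open set in Lemma~\ref{l:branch}. They lift to free rational curves
$F_i\subset S$, each meeting a curve of $S$ that lies over $C$. Their
deformations in $S$ therefore stay in $B_C$. They cannot fill an open
subset of $B_C$, because they lie in $\Sing D$. Hence $-K_S\cdot F_i=2$.

The curve $G_1$ is general in $\sK$, so $F_1$ is smooth and $F_1^2=0$.
Corollary~\ref{c:five}(i), applied to $(G_1,w)$, gives $F_1\cdot F_2=1$.
So $F_2$ is also smooth, with $F_2^2=0$. The two rulings define a
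birational morphism $S\to\PP^1\times\PP^1$.

\smallskip
\textbf{Step 2: a third family.}
Now take $G_1$ as centre. Both $(y_1,C)$ and $(w,G_2)$ belong to
$B_{G_1}$. For the second pair in the linear case, note that otherwise
$\Sigma$ would be the plane of $G_1$, contrary to $-K_S\cdot F_1=2$. The
curves $C$ and $G_2$ meet at $y_2\notin G_1$.

We check the finiteness hypothesis of Lemma~\ref{l:branch} at $y_2$. If it
fails, then all members of $\sK_{y_2}$ near $G_2$, or all those near $C$,
meet $G_1$. Since $G_1$ meets $C$, this contradicts Lemmas~\ref{l:once}
and \ref{l:notri}, except for the curves near $C$ in the linear case.
Those curves sweep out a smooth surface germ at $y_1$ with tangent space
$T_C^+(y_1)$. This germ cannot contain $G_1$, since the lines of
$\sC_{y_1}$ are skew.

So $C$ and $G_2$ move in two $1$-parameter families on a component
$\Sigma'$ of $\Sing D_{G_1}$. Keep $G_1$ fixed and vary $w$. One of the
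finitely many components $\Sigma'$ then contains infinitely many of the
curves $G_2$, so it equals $\Sigma$. Choose $w$ with $\Sigma'=\Sigma$.

The two new families give different curves through a general point, so at
least one of them is not $|F_2|$. Neither of them is $|F_1|$. Indeed,
their members meet $G_1$ near $y_1$ and near $w$, respectively. The other
members of $|F_1|$ can meet $G_1$ only at the finitely many points of
$G_1$ over which $S\to\Sigma$ is not an isomorphism. And only finitely
many of them pass through $y_1$ or $w$, since these points have finite
preimage in $S$.

We obtain a free rational curve $F_0\subset S$ with
\[
L\cdot F_0=3,\qquad a=F_0\cdot F_1\ge1,\qquad b=F_0\cdot F_2\ge1.
\]

\smallskip
\textbf{Step 3: a quartic.}
Let $e_i$ be the total exceptional classes of $S\to\PP^1\times\PP^1$.
Write $L|_S=3F_1+3F_2-\sum m_ie_i$, and put $n_i=F_0\cdot e_i\ge0$. Since
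$-K_S\cdot F_0\ge2$, we have $\sum n_i\le2a+2b-2$. If all $m_i\le1$, then
\[
3=3a+3b-\sum m_in_i\ge a+b+2\ge4 .
\]
So some $m_i\ge2$. As $L|_S$ is nef, we may assume that $m_1\ge2$, where
$e_1$ corresponds to a proper point of $\PP^1\times\PP^1$.

The divisor $F_1-e_1$ is effective, of degree $3-m_1$, and
$K_S\cdot(F_1-e_1)=-1$. By minimality of $S$, every curve of degree $0$
has nonnegative intersection with $K_S$. Hence $m_1=2$.

The general curve of bidegree $(1,1)$ through that point now gives a
rational curve of degree $6-m_1=4$ on $X$. These curves cover $\Sigma$, so
they pass through general points of $X$, and are free. This contradicts
Corollary~\ref{c:five}(iv), and Theorem~\ref{th:main} is proved.\qed

\section{Examples}

The examples below are not used in the proof. They show that the estimates
of Proposition~\ref{p:link} are attained in higher index, where $k$ can be
a fraction. We write $H$ for the ample generator of the Picard group.

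\subsection{Projection from a line}
Let $X$ be a del Pezzo $4$-fold, so that $L=3H$, and let $C$ be a general
line. The estimate is $V\le243+54/k$ if $\mu=3k+1$, and $V\le243$
otherwise. Equality holds in the following three cases.
\[
\begin{array}{c|c|c|c|c}
H^4&\text{image of the projection}&\wD&k&V\\ \hline
5&\text{a quadric in }\PP^5&H-2E&1/3&243+162\\
4&\PP^4&2H-3E&2/3&243+81\\
3&\PP^3&5H-5E&5/3&243
\end{array}
\]

\subsection{Double projection from a point}
Let $X$ be a Mukai $4$-fold of genus $10$ or $9$, so that $L=2H$. Through
a general point pass $N=3$ or $N=4$ lines, respectively. The double
projection from this point maps $X$ birationally to a del Pezzo $4$-fold
\cite{KP}, and contracts a divisor $\wD\sim H-3E$. Thus $k=\frac12$. With
$g=t^3-N(t-2)_+^3$, the estimate reads
\[
V\le256-16N+(64-8N)/k .
\]
This gives exactly $288$ and $256$.

\end{document}
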